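\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Cn}{{\bf C}^n}
\newcommand{\Rn}{{\bf R}^n}
\newcommand{\LL}{{\cal L}}
\newcommand{\Vol}{{\rm Vol}\,}
\newcommand{\Log}{{\rm Log}\,}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\begin{center}
{\bf\Large Mixed Monge-Amp\`ere Masses by Rescaling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.7cm

{\small {\sc Abstract.} A short proof is given of Rashkovskii's bound
for the mixed Monge-Amp\`ere mass of plurisubharmonic functions of
logarithmic growth by the mixed volume of the convex sets attached to
their indicators. The substitution $z\mapsto z^m$ replaces the
comparison theorem, and one explicit function replaces the theory of
the real Monge-Amp\`ere operator. The indicators are taken at a common,
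arbitrary point. For indicators at different points the original
statement is shown to fail, and a corrected bound is proved.}

\section{Introduction}

The number of isolated solutions of $n$ polynomial equations in $n$
unknowns can be bounded by looking only at the monomials involved.
Bezout's theorem uses their degrees. The theorems of Kouchnirenko
\cite{Kou} and Bernstein \cite{Ber} use volumes and mixed volumes of
Newton polyhedra. The solutions of $P_1=\ldots=P_n=0$ are counted by the
measure $dd^c\log|P_1|\wedge\ldots\wedge dd^c\log|P_n|$, so these
theorems are estimates for a Monge-Amp\`ere mass. Rashkovskii
\cite[Th.~4.1]{R2} extended the mixed volume estimate to all
plurisubharmonic functions of logarithmic growth in general position.

His proof has two stages. The first is a comparison theorem modelled on
one of Taylor \cite{T}. A majorant of each function is perturbed so that
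it grows strictly faster, the function is glued to it near infinity,
Stokes' theorem is applied, and the auxiliary parameters are removed one
by one. In the second stage, taken from \cite{R1}, the mass of the
majorant is computed by locating the support of its measure, passing to
the real Monge-Amp\`ere operator, and using the gradient image formula
for nonsmooth convex functions.

The most direct later treatment we know is Bayraktar's
\cite[Prop.~2.7]{Bay}. It has the same two stages, the second relying on
Passare and Rullg{\aa}rd \cite{PR}. Related mass formulas are found in
\cite[Section~2]{CGSZ} and \cite[Th.~6.2]{MSSS}, and for convex
functions in \cite[Th.~6.2]{Bo}.

Here both stages are replaced by direct computations. The rescaling
$v(z)\mapsto m^{-1}v(z_1^m,\ldots,z_n^m)$ preserves the total mass and
divides bounded errors by $m$. Consequently all functions at a bounded
distance from a given indicator have the same mass. Among them is one
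whose Monge-Amp\`ere measure, in logarithmic coordinates, is $n!$ times
Lebesgue measure on the convex set in question. No comparison theorem,
perturbation, gradient image or compactification is needed.

The ingredients are not new. The rescaling appears in \cite[Th.~2]{R1}.
The invariance of degrees of $(1,1)$-currents under it is used in
\cite[Th.~5.1]{R2}, and it underlies Babaee's dynamical tropicalisation
\cite{Bab}. Our explicit function is the Moreau envelope \cite{Mo} of a
support function; such envelopes are applied to mixed volumes in
\cite[Section~4.1]{HMU}. Truncation and polarization are common to our
proof and the earlier ones. What we add is the observation that the
rescaling and the envelope together suffice.

One correction is necessary. Theorem~4.1 of \cite{R2} (we refer to the
arXiv version) allows each indicator its own center, and in that form it
is false. We prove it, with no additional hypothesis on the functions,
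for an arbitrary common center, which is the form announced in Section~2
of \cite{R2}. A counterexample and a valid bound for different centers
are given in Section~\ref{sect:bounds}.

\section{Preliminaries and statement of results}\label{sect:prelim}

We write $d^c=(\partial-\bar\partial)/2\pi i$ and $s^+=\max\{s,0\}$. On
the torus $X=({\bf C}\setminus\{0\})^n$ we use the coordinates
$z_k=e^{t_k+i\theta_k}$ and put $\Log z=t$. For a nonempty compact
convex set $K\subset\Rn$, possibly without interior points, let
$$
h_K(t)=\max_{a\in K}\,\langle a,t\rangle,\qquad H_K=h_K\circ\Log .
$$
Like any convex function of $\Log z$, the function $H_K$ is
plurisubharmonic on $X$. The {\it mixed volume} is normalized so that
$n!\,\Vol(K_1,\ldots,K_n)$ is the coefficient of
$\lambda_1\ldots\lambda_n$ in the polynomial
$\Vol(\lambda_1K_1+\ldots+\lambda_nK_n)$, $\lambda_j\ge0$.

Let $\LL$ be the class of plurisubharmonic functions
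$u\not\equiv-\infty$ on $\Cn$ such that $u(z)\le A\log^+|z|+B$ with
constants $A,B\ge0$ depending on $u$. For $u\in\LL$ and $x\in\Cn$, the
function
$$
M_{u,x}(t)=\sup\,\{u(z):\ |z_k-x_k|\le e^{t_k},\ 1\le k\le n\}
$$
is finite and convex on $\Rn$, by the three circles theorem for
polydisks. Hence $R^{-1}(M_{u,x}(Rt)-M_{u,x}(0))$ increases, as
$R\to+\infty$, to a convex, positively homogeneous function
$\psi_{u,x}(t)$. The function $\psi_{u,x}\circ\Log$ is the
{\it indicator} of $u$ with center $x$ \cite{R1}. The case $R=1$ and the
growth condition give
\begin{equation}\label{eq:growth}
M_{u,x}(t)-M_{u,x}(0)\le\psi_{u,x}(t)\le A\max_k t_k^+ .
\end{equation}
Thus $\psi_{u,x}^+$ is finite and sublinear, so it is the support
function of the compact convex set
$$
\Theta_{u,x}=\{a\in\Rn:\ \langle a,t\rangle\le\psi_{u,x}^+(t)\quad
\forall t\in\Rn\}\subset[0,A]^n .
$$

The {\it unbounded locus} of a function consists of the points near
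which it is not bounded. Plurisubharmonic functions $u_1,\ldots,u_n$ are
{\it properly intersected} on an open set $\Omega$ if, for $1\le k\le n$,
the unbounded loci of any $k$ of them meet in $\Omega$ in a set of zero
$(2n-2k+1)$-dimensional Hausdorff measure.

About the Monge-Amp\`ere operator we use only the following local facts,
which belong to its construction; see \cite{BT} and
\cite[Ch.~III, \S\S3--4]{D}.

\begin{itemize}
\item[(A)] If $u_1,\ldots,u_n$ are properly intersected on $\Omega$,
then $dd^cu_1\wedge\ldots\wedge dd^cu_n$ is a well-defined positive
measure on $\Omega$. It is the weak limit of
$dd^cu_{1,N}\wedge\ldots\wedge dd^cu_{n,N}$ whenever plurisubharmonic
functions $u_{j,N}$ decrease to $u_j$.
\item[(B)] For locally bounded plurisubharmonic functions, this product
is symmetric and multilinear, commutes with local biholomorphisms, and
puts no mass on complex hyperplanes.
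\end{itemize}

Statement (A) also covers uniform convergence, because a uniformly
convergent sequence becomes decreasing once we pass to a subsequence and
add suitable constants tending to $0$.

The result to be proved is the following; the case $\Omega=\Cn$ is
Rashkovskii's theorem.

\begin{theo}\label{theo:main}
Let $u_1,\ldots,u_n\in\LL$ be properly intersected on an open set
$\Omega\subset\Cn$. Then for every $x\in\Cn$,
\begin{equation}\label{eq:main}
\int_\Omega dd^cu_1\wedge\ldots\wedge dd^cu_n\le
n!\,\Vol(\Theta_{u_1,x},\ldots,\Theta_{u_n,x}).
\end{equation}
\end{theo}

In Section~\ref{sect:torus} we compute masses on the torus, and in
Section~\ref{sect:bounds} we deduce Theorem~\ref{theo:main}.
Section~\ref{sect:alg} returns to polynomials.

\section{Masses on the torus}\label{sect:torus}

Fix a nonempty compact convex set $K\subset\Rn$. We first show that all
plurisubharmonic functions of the form $H_K+O(1)$ have the same mass.

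\begin{prop}\label{prop:scale}
If $v$ is plurisubharmonic on $X$ and $v-H_K$ is bounded, then
$$
\int_X(dd^cv)^n=\int_X(1-|t|)^+\,(dd^cH_K)^n .
$$
\end{prop}

{\it Proof.} Let $\pi_m(z)=(z_1^m,\ldots,z_n^m)$ and
$v_m=m^{-1}v\circ\pi_m$. The map $\pi_m:X\to X$ is an unramified
covering with $m^n$ sheets, it multiplies $t$ by $m$, and
$(dd^cv_m)^n=m^{-n}\pi_m^*(dd^cv)^n$. Therefore
$$
\int_X\Big(1-\frac{|t|}{m}\Big)^+(dd^cv)^n
=\int_X(1-|t|)^+\,(dd^cv_m)^n .
$$
Let $m\to\infty$. The left-hand side increases to $\int_X(dd^cv)^n$.
Since $H_K\circ\pi_m=mH_K$, we have
$|v_m-H_K|\le m^{-1}\sup|v-H_K|$, so $v_m\to H_K$ uniformly. The
function $(1-|t|)^+$ is continuous with compact support in $X$, so by
(A) the right-hand side tends to $\int_X(1-|t|)^+(dd^cH_K)^n$.
\hfill$\square$

\medskip

It is now enough to find one such function whose mass is evident.

\begin{prop}\label{prop:model}
Let $w=g\circ\Log$, where
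$$
g(t)=\max_{a\in K}\,\big(\langle a,t\rangle-\tfrac12|a|^2\big).
$$
Then $w$ is plurisubharmonic on $X$, $w-H_K$ is bounded, and
$$
(dd^cw)^n=n!\,{\bf 1}_K(t)\,dt\,\frac{d\theta}{(2\pi)^n}.
$$
\end{prop}

{\it Proof.} The function $g$ is convex and
$0\le h_K-g\le\frac12\max_K|a|^2$, which gives the first two assertions.

Since $\langle a,t\rangle-\frac12|a|^2=\frac12|t|^2-\frac12|t-a|^2$, the
maximum is attained at the point $p(t)\in K$ nearest to $t$. So $p(t)$
is a subgradient of $g$ at $t$. The nearest point map $p$ is
$1$-Lipschitz; hence $\nabla g=p$, and $D^2g=Dp$ exists almost
everywhere and is bounded. In the interior of $K$ we have $p(t)=t$. If
$t\notin K$, then $p$ is constant on the segment from $t$ to $p(t)$, so
$Dp(t)$ is singular whenever it exists. As $\partial K$ is a null set,
$$
\det D^2g={\bf 1}_K\quad\mbox{almost everywhere}.
$$

For a smooth convex function $f$ on $\Rn$ we have
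$dd^c(f\circ\Log)=\frac1{2\pi}\sum_k d(\partial f/\partial t_k)\wedge
d\theta_k$, and so
$$
\big(dd^c(f\circ\Log)\big)^n
=n!\,\det D^2f(t)\,dt\,\frac{d\theta}{(2\pi)^n}.
$$
The standard mollifications of $g$ are convex and converge to $g$
uniformly, while their Hessians stay bounded and converge to $D^2g$
almost everywhere. By (A) and dominated convergence, the last formula
holds for $f=g$ as well. \hfill$\square$

\medskip

Together the two propositions give the known mass formula, cf.\
\cite[Prop.~2.7]{Bay}.

\begin{cor}\label{cor:mass}
Let $K_1,\ldots,K_n\subset\Rn$ be nonempty compact convex sets, and let
$v_j$ be plurisubharmonic on $X$ with $v_j-H_{K_j}$ bounded. Then
$$
\int_X dd^cv_1\wedge\ldots\wedge dd^cv_n=n!\,\Vol(K_1,\ldots,K_n).
$$
\end{cor}

{\it Proof.} For $\lambda_j\ge0$, put $v=\sum\lambda_jv_j$ and
$K=\sum\lambda_jK_j$. Then $H_K=\sum\lambda_jH_{K_j}$, so $v-H_K$ is
bounded. By Proposition~\ref{prop:scale}, $v$ has the same mass as the
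function $w$ of Proposition~\ref{prop:model}, that is,
$$
\int_X\Big(\sum_j\lambda_j\,dd^cv_j\Big)^n
=n!\,\Vol\Big(\sum_j\lambda_jK_j\Big).
$$
Compare the coefficients of $\lambda_1\ldots\lambda_n$ and divide by
$n!$. \hfill$\square$

\section{Bounds in terms of mixed volumes}\label{sect:bounds}

{\it Proof of Theorem~\ref{theo:main}.} After a translation, $x=0$. Put
$K_j=\Theta_{u_j,0}$. By (\ref{eq:growth}), there is a constant $C$ such
that
$$
u_j\le H_{K_j}+C,\qquad 0\le H_{K_j}\le C\log^+|z|\qquad\mbox{on }X.
$$
By the second estimate and the removable singularity theorem, $H_{K_j}$
extends across the coordinate hyperplanes to a locally bounded
plurisubharmonic function on $\Cn$. The plurisubharmonic functions
$$
u_{j,N}=\max\{u_j,\,H_{K_j}-N\},\qquad N=1,2,\ldots,
$$
are locally bounded on $\Cn$, decrease to $u_j$, and satisfy
$-N\le u_{j,N}-H_{K_j}\le C$ on $X$. By (B) and
Corollary~\ref{cor:mass}, for every $N$,
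$$
\int_{\Cn}\bigwedge_j dd^cu_{j,N}=\int_X\bigwedge_j dd^cu_{j,N}
=n!\,\Vol(K_1,\ldots,K_n).
$$
By (A), these positive measures converge weakly on $\Omega$ to
$\bigwedge_j dd^cu_j$. The mass of an open set is lower semicontinuous
under weak convergence, and (\ref{eq:main}) follows. \hfill$\square$

\medskip

{\it Remark.} The bound is sharp. If $K_j\subset[0,\infty)^n$ are
compact convex sets containing $0$ and $u_j=H_{K_j}$, then
$\Theta_{u_j,0}=K_j$, and Corollary~\ref{cor:mass} gives equality in
(\ref{eq:main}) for $\Omega=\Cn$ and $x=0$.

\medskip

The rest of this section concerns different centers. In
\cite[Th.~4.1]{R2}, inequality (\ref{eq:main}) is stated with
$\Theta_{u_j,x^j}$ in place of $\Theta_{u_j,x}$, for arbitrary points
$x^1,\ldots,x^n$. To see that this fails, take $n=2$, $x^1=(0,0)$,
$x^2=(1,1)$, and
$$
u_1=\log|z_1z_2-1|,\qquad u_2=\log|(z_1-1)(z_2-1)-1| .
$$
For both values of $j$ we have $M_{u_j,x^j}(t)=\log(1+e^{t_1+t_2})$. So
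both sets $\Theta_{u_j,x^j}$ equal the segment from $(0,0)$ to $(1,1)$,
and their mixed volume is $0$. However, the two curves meet where
$z_1z_2=z_1+z_2=1$, that is, transversally at the two points
$(e^{\pm i\pi/3},e^{\mp i\pi/3})$. The functions are properly
intersected, and $dd^cu_1\wedge dd^cu_2$ has mass $2$.

A valid bound is obtained by enlarging the sets in the directions in
which the centers differ. For $I\subset\{1,\ldots,n\}$, let $Q_I$ be the
closed convex cone generated by the basis vectors $e_k$, $k\in I$, with
$Q_\emptyset=\{0\}$. For a compact convex set $K\subset[0,\infty)^n$ put
$$
K^I=(K-Q_I)\cap[0,\infty)^n .
$$

\begin{cor}\label{cor:centers}
Let $u_1,\ldots,u_n\in\LL$ be properly intersected on $\Cn$, and let
$x,x^1,\ldots,x^n\in\Cn$. Put $K_j=\Theta_{u_j,x^j}$ and
$I_j=\{k:\ x^j_k\ne x_k\}$. Then
$$
\int_{\Cn}dd^cu_1\wedge\ldots\wedge dd^cu_n\le
n!\,\Vol(K_1^{I_1},\ldots,K_n^{I_n}).
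$$
\end{cor}

{\it Proof.} Mixed volumes are monotone, so by Theorem~\ref{theo:main}
it suffices to show that $\Theta_{u,x}\subset\Theta_{u,y}-Q_I$ for
$u\in\LL$, $y\in\Cn$ and $I=\{k:\ y_k\ne x_k\}$.

Suppose that $t_k\ge0$ for all $k\in I$, and put
$c_k=\log(1+|x_k-y_k|)$. For $R>0$, the polydisk with center $x$ and
radii $e^{Rt_k}$ lies in the one with center $y$ and radii
$e^{Rt_k+c_k}$. By (\ref{eq:growth}),
$$
M_{u,x}(Rt)\le M_{u,y}(Rt+c)\le\psi_{u,y}(Rt+c)+M_{u,y}(0),
$$
whence $\psi_{u,x}(t)\le\psi_{u,y}(t)$. The support function of the
closed convex set $\Theta_{u,y}-Q_I$ equals $\psi^+_{u,y}(t)$ for such
$t$ and $+\infty$ for all other $t$. It therefore dominates
$\psi^+_{u,x}$, which proves the inclusion. \hfill$\square$

\medskip

{\it Remark.} The statement of \cite{R2} thus holds as printed whenever
$x$ can be chosen with $K_j^{I_j}=K_j$ for all $j$. In the example
above, the choice $x=0$ turns the second segment into the unit square,
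and Corollary~\ref{cor:centers} gives the exact value $2$.

\section{Algebraic case: zeros of polynomials}\label{sect:alg}

Let $P=\sum c_\alpha z^\alpha$ be a nonzero polynomial and $u=\log|P|$.
The triangle inequality and Cauchy's inequalities show that
$$
M_{u,0}(t)=\max\{\langle\alpha,t\rangle:\ c_\alpha\ne0\}+O(1).
$$
Hence $\Theta_{u,0}$ is the convex hull $G^+(P)$ of the origin and the
exponents of $P$. Theorem~\ref{theo:main} now yields the known affine
form of Bernstein's bound, see \cite{LW} and \cite[Cor.~6.1]{R2}.

\begin{cor}
Nonzero polynomials $P_1,\ldots,P_n$ have at most
$$
n!\,\Vol(G^+(P_1),\ldots,G^+(P_n))
$$
isolated common zeros in $\Cn$, counted with multiplicities.
\end{cor}

{\it Proof.} Near an isolated common zero, any $k$ of the equations
define a set of codimension $k$. So the functions $\log|P_j|$ are
properly intersected on a neighborhood $\Omega$ of the isolated zeros.
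The mass of $\bigwedge_jdd^c\log|P_j|$ at such a zero is its
multiplicity \cite[Ch.~III, \S4]{D}, and (\ref{eq:main}) applies.
\hfill$\square$

\medskip

The bound of \cite[Cor.~6.1]{R2} for the degree of a proper intersection
of $q<n$ hypersurfaces also follows from (\ref{eq:main}). One takes
$u_{q+1}=\ldots=u_n=\frac12\log(1+|z|^2)$, for which $\Theta_{u_j,0}$ is
the standard simplex.

\end{document}
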